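\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newcommand{\area}{\operatorname{area}}
\newcommand{\dinv}{\operatorname{dinv}}
\newcommand{\asc}{\operatorname{asc}}
\newcommand{\ides}{\operatorname{ides}}
\newcommand{\occ}{\operatorname{occ}}
\newcommand{\lmin}{\operatorname{lmin}}
\newcommand{\lmax}{\operatorname{lmax}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\lt}{\operatorname{left}}
\newcommand{\rt}{\operatorname{right}}

\title{A Symmetric Interpretation of the Fishburn Numbers and a $q,t$-Fishburn Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We show that the Fishburn numbers count a class of finite subsets of $\mathbb{N}^2$ that is closed under transposition. The sum of the first coordinates and the sum of the second coordinates therefore have a symmetric joint distribution. We then embed the Dyck paths in this class so that the two sums become area and dinv. This answers a question of Levande, who asked whether the statistics of the $q,t$-Catalan polynomial extend to a Fishburn family with a symmetric generating function. The same interpretation gives an involution on Fishburn permutations that exchanges the multiset of lengths of the decreasing runs with the multiset of lengths of the increasing runs of the inverse, refining a theorem of Fu, Jin, Lin, Yan and Zhou. In an appendix, we deduce a short proof of the bi-symmetry theorem of Jin and Schlosser.
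\end{abstract}
\maketitle

\section{Introduction}
The Catalan number $C_n$ counts Dyck paths with $2n$ steps. Equivalently, it counts \textit{area sequences}, i.e., words $a=a_1a_2\ldots a_n$ with $a_1=0$ and $0\le a_{i+1}\le a_i+1$. Its best-known two-variable refinement is the $q,t$-Catalan polynomial
\[
C_n(q,t)=\sum_a q^{\dinv(a)}t^{\area(a)},
\]
where $\area(a)=\sum_i a_i$ and $\dinv(a)$ is the number of pairs $i<j$ with $a_i-a_j\in\{0,1\}$. This polynomial is symmetric in $q$ and $t$, and the zeta map carries the pair (dinv, area) to the pair (area, bounce); see Haglund \cite{Hag}.

Many Catalan families lie inside larger families counted by the \textit{Fishburn numbers} $f_n=1,2,5,15,53,217,\ldots$, whose generating function was found by Zagier \cite{Zag}:
\[
\sum_{n\ge1}f_nz^n=\sum_{m\ge1}\prod_{i=1}^m\bigl(1-(1-z)^i\bigr).
\]
Bousquet-M\'elou, Claesson, Dukes and Kitaev \cite{BCDK} proved that $f_n$ counts each of the following:
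\begin{itemize}
\item unlabeled \textbf{(2+2)}-free posets with $n$ elements, which include the unit interval orders;
\item \textit{Fishburn permutations} of $[n]$, i.e., permutations $\pi$ with no $i$ such that $\pi_i<\pi_{i+1}$ and $\pi_i-1$ lies to the right of $\pi_i$, which include the $231$-avoiding permutations;
\item \textit{ascent sequences} $s_1\ldots s_n$, where $s_1=0$ and $0\le s_i\le 1+\asc(s_1\ldots s_{i-1})$, which include the area sequences. Here $\asc$ is the number of ascents.
\end{itemize}

Levande \cite{Lev}, after adding two families to this list, asked whether area and dinv (or area and bounce) can be extended to a Fishburn family so that their joint distribution is still symmetric. The extensions he tried were symmetric up to $n=5$ and failed at $n=6$. Later work found symmetries of statistics of linear size. Fu, Jin, Lin, Yan and Zhou \cite{FJLYZ} proved that ascents and repeated entries are symmetrically distributed on ascent sequences. Equivalently, $\asc(\pi)$ and $\ides(\pi)$, the number of descents of $\pi^{-1}$, are symmetrically distributed on Fishburn permutations. They conjectured a four-statistic refinement, which Jin and Schlosser \cite{JS} proved both by a recursive bijection and by a ${}_4\phi_3$ transformation.

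In this paper we answer Levande's question, using a Fishburn family on which the symmetry is a reflection. A \textit{diagram} is a finite non-empty set of cells $(x,y)\in\mathbb{N}^2$ whose non-empty columns, and whose non-empty rows, are numbered consecutively from $0$. It is \textit{rooted} if every cell except $(0,0)$ has a cell below it in its column or to its left in its row. Let $\lo(x)$ and $\hi(x)$ be the smallest and largest rows met by column $x$, and let $\lt(y)$ and $\rt(y)$ be the smallest and largest columns met by row $y$. A rooted diagram is \textit{tight} if, for all adjacent rows and all adjacent columns,
\begin{align}
\lt(y+1)&\le\rt(y), \tag{R}\label{R}\\
\lo(x+1)&\le\hi(x). \tag{C}\label{C}
\end{align}
Let $\mathcal{D}_n$ be the set of tight diagrams with $n$ cells, and put
\[
X(D)=\sum_{(x,y)\in D}x,\qquad Y(D)=\sum_{(x,y)\in D}y,\qquad
F_n(q,t)=\sum_{D\in\mathcal{D}_n}q^{Y(D)}t^{X(D)}.
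\]
The transposition $T:(x,y)\mapsto(y,x)$ preserves $\mathcal{D}_n$, so $F_n(q,t)=F_n(t,q)$.

\begin{thm}\label{main}
There are explicit bijections from $\mathcal{D}_n$ to Fishburn permutations and to ascent sequences, so $F_n(1,1)=f_n$. There is also an explicit injection $E$ from area sequences of length $n$ to $\mathcal{D}_n$ such that
\[
X(E(a))=\area(a),\qquad Y(E(a))=\dinv(a).
\]
\end{thm}

We construct the two bijections in Section 2 and the injection in Section 3. We also explain there how to move the statistics to a set that contains the area sequences themselves. Section 4 contains refinements of the symmetry. The main one is an involution on Fishburn permutations that exchanges the lengths of the decreasing runs of $\pi$ with those of the increasing runs of $\pi^{-1}$. The symmetry of $\asc$ and $\ides$ in \cite{FJLYZ} concerns the numbers of these runs. The appendix reproves the four-statistic theorem of \cite{JS}.

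Note: The map $T$ does not preserve the image of $E$. Our argument therefore neither uses nor reproves the symmetry of $C_n(q,t)$, for which bijective proofs were recently given by Hawkes \cite{Haw} and by Baek, Hwang, La and Yang \cite{BHLY}.

\section{From permutations and ascent sequences to tight diagrams}
Given a diagram $D$ with $n$ cells, label the cells $1,2,\ldots,n$ in \textit{reading order}: rows from bottom to top, each row from left to right. Let $\pi(D)$ be the permutation obtained by listing the columns from left to right, each from top to bottom. Let $P(D)$ be the set of labels of the cells that are lowest in their columns, and $Q(D)$ the set of labels of the cells that are leftmost in their rows. For example, the first diagram in Figure \ref{fig} has $\pi=3124$, $P=\{1,2,4\}$ and $Q=\{1,3\}$.

For a permutation $\pi$, let $P(\pi)$ be the set of last entries of its maximal decreasing runs. Let $Q(\pi)$ consist of $1$ and those $i$ for which $i-1$ lies to the right of $i$; these are the positions at which the maximal increasing runs of $\pi^{-1}$ begin. Both sets contain $1$, and $\pi$ is a Fishburn permutation if and only if $P(\pi)\cap Q(\pi)=\{1\}$. We will also need the following variant of (\ref{C}):
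\begin{equation}
\lo(x)\le\hi(x+1). \tag{C$'$}\label{Cp}
\end{equation}

\begin{claim}\label{encode}
The map $D\mapsto(\pi(D),P(D),Q(D))$ is a bijection from diagrams with $n$ cells to triples $(\pi,P,Q)$ with $P(\pi)\subseteq P\subseteq[n]$ and $Q(\pi)\subseteq Q\subseteq[n]$. Moreover:
\begin{itemize}
\item $D$ satisfies \textup{(\ref{Cp})} if and only if $P=P(\pi)$;
\item $D$ satisfies \textup{(\ref{R})} if and only if $Q=Q(\pi)$;
\item $D$ is rooted if and only if $P\cap Q=\{1\}$.
\end{itemize}
In particular, Fishburn permutations correspond to rooted diagrams satisfying \textup{(\ref{R})} and \textup{(\ref{Cp})}.
\end{claim}

\begin{proof}
Each column of $D$ is a decreasing segment of $\pi=\pi(D)$, and each row is an interval of values that appear in increasing order in $\pi$. Hence $P(\pi)\subseteq P(D)$ and $Q(\pi)\subseteq Q(D)$.

Conversely, given a triple, cut the word $\pi$ after each element of $P$, and cut the list $1,2,\ldots,n$ before each element of $Q$. Number both sets of pieces from $0$, and put the value $i$ in the cell $(x,y)$ if it lies in piece $x$ of the first kind and piece $y$ of the second. Pieces of the first kind are decreasing in $\pi$ and pieces of the second kind are increasing in $\pi$. So no two values share a cell, and values increase along each row and up each column. This construction inverts the map.

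The bottom of column $x$ has a smaller label than the top of column $x+1$ exactly when $\lo(x)\le\hi(x+1)$. The first label of row $y+1$ precedes the last label of row $y$ in $\pi$ exactly when $\lt(y+1)\le\rt(y)$. This gives the first two equivalences. Finally, $P\cap Q$ labels the cells with nothing below them and nothing to their left. The lowest cell of column $0$ and the leftmost cell of row $0$ are always such cells, so if there is only one, it is $(0,0)$.
\end{proof}

Encodings of this kind are classical; see Garsia and Gessel \cite{GG}, and see Cerbai and Claesson \cite{CC1} for a related use of Burge transposition on Fishburn permutations.

We now pass from (\ref{Cp}) to (\ref{C}). The \textit{span} of column $x$ is the interval $[\lo(x),\hi(x)]$. A \textit{swap} exchanges two adjacent columns whose spans are disjoint.

\begin{claim}\label{swap}
A swap takes a rooted diagram satisfying \textup{(\ref{R})} to another such diagram. It preserves the size of every row, and it does not move column $0$.
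\end{claim}

\begin{proof}
The lowest cell of column $1$ has a cell to its left, so columns $0$ and $1$ cannot be swapped. No row meets both swapped columns. The order of the cells within each row is therefore unchanged, and the diagram stays rooted.

Let $u$ be the last cell of row $y$ and $v$ the first cell of row $y+1$. Condition (\ref{R}) says that $v$ is weakly to the left of $u$. This can change only if $u$ lies in one of the swapped columns and $v$ in the other. Since the spans are disjoint and $v$ is one row above $u$, the cell $v$ would then be lowest in its column. It is also leftmost in its row, which is impossible in a rooted diagram.
\end{proof}

The next claim is an instance of the normal form for partially commuting letters \cite{AK}.

\begin{claim}\label{sort}
Each equivalence class of diagrams under swaps contains exactly one diagram satisfying \textup{(\ref{C})} and exactly one satisfying \textup{(\ref{Cp})}.
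\end{claim}

\begin{proof}
Let $I_0,I_1,\ldots$ be the spans, and write $I<J$ if $I$ lies entirely below $J$. Condition (\ref{C}) says that $I_x<I_{x+1}$ never holds. Swapping such a pair lowers the number of pairs $i<j$ with $I_i<I_j$, so every class contains a diagram satisfying (\ref{C}).

Call a column \textit{free} if its span is disjoint from the spans of all earlier columns. Columns whose spans meet never change order, so the set of free columns depends only on the class. Their spans are pairwise disjoint, and the first column is free.

Assume (\ref{C}), and suppose that column $j$ is free and $I_0<I_j$. Each of $I_0,\ldots,I_{j-1}$ lies entirely below or entirely above $I_j$, and (\ref{C}) forces $I_j<I_{j-1}$. Then $I_i<I_j<I_{i+1}$ for some $i$, contradicting (\ref{C}). So the first column is the highest free column, and it is determined by the class. Deleting the same column from two equivalent sequences of columns leaves equivalent sequences, so uniqueness follows by induction. Reversing the vertical order gives the statement for (\ref{Cp}).
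\end{proof}

Given a Fishburn permutation $\pi$, take the diagram of $(\pi,P(\pi),Q(\pi))$ and swap columns until (\ref{C}) holds. Call the result $\Theta(\pi)$. The last three claims give the following.

\begin{claim}\label{theta}
$\Theta$ is a bijection from Fishburn permutations of $[n]$ to $\mathcal{D}_n$. The row sizes of $\Theta(\pi)$ are, in order, the lengths of the maximal increasing runs of $\pi^{-1}$. Its column sizes are a rearrangement, fixing the first term, of the lengths of the maximal decreasing runs of $\pi$. \qed
\end{claim}

\begin{figure}[ht]
\[
\begin{array}{|c|c|c|}\hline 3&&4\\\hline 1&2&\\\hline\end{array}
\quad\xrightarrow{\ \text{swap}\ }\quad
\begin{array}{|c|c|c|}\hline \bullet&\bullet&\\\hline \bullet&&\bullet\\\hline\end{array}
\quad\xrightarrow{\ T\ }\quad
\begin{array}{|c|c|}\hline 4&\\\hline &3\\\hline 1&2\\\hline\end{array}
\]
\caption{The diagram of $3124$, the tight diagram $\Theta(3124)$, and its transpose $\Theta(4132)$.}
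\label{fig}
\end{figure}

Tight diagrams can also be written as words. By a \textit{run} of a word we will mean a maximal strictly increasing segment, and we number the runs from $0$. An \textit{ascent top} is a letter that is not first in its run. List the $x$-coordinates of the cells of a diagram in reading order. Condition (\ref{R}) says exactly that the rows are the runs of this word. A cell is then lowest in its column if and only if it is the first copy of its letter, and it has a cell to its left if and only if it is an ascent top.

We may therefore identify $\mathcal{D}_n$ with the set of \textit{tight words}: words $w=w_1\ldots w_n$ whose set of letters is $\{0,1,\ldots,k\}$ for some $k$, such that $w_1=0$ and, for $1\le x\le k$,
\begin{itemize}
\item[(W1)] the first $x$ is an ascent top;
\item[(W2)] the first $x$ is either to the left of the last $x-1$ or immediately after it.
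\end{itemize}
Here (W2) is a restatement of (\ref{C}). In terms of words,
\begin{equation}\label{comaj}
X(w)=\sum_i w_i,\qquad Y(w)=\sum_{i\,:\,w_i\ge w_{i+1}}(n-i).
\end{equation}
Every area sequence is a tight word, since its first $x$ immediately follows an $x-1$. For $n=4$ the only other tight word is $0201$, the middle diagram of Figure \ref{fig}. Condition (W1) is one half of the condition that characterizes modified ascent sequences \cite{CC2}.

For a tight word $w$, let $w^{(x)}$ be the subword of letters at most $x$. Delete from $w^{(x)}$ the first copies of $0,1,\ldots,x-1$, and let $S_x$ be the set of positions, counted from $0$, of the letters $x$ in what remains. Let $\Lambda(w)$ be the concatenation of $S_0,S_1,\ldots,S_k$, each written in increasing order. For example, $\Lambda(0201)=01\,1\,0$.

\begin{claim}\label{lambda}
$\Lambda$ is a bijection from $\mathcal{D}_n$ to ascent sequences of length $n$. The run lengths of $\Lambda(w)$ are, in order, the column sizes of $w$.
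\end{claim}

\begin{proof}
Deleting all copies of the largest letter preserves tightness. Conversely, suppose that $w^{(x-1)}$ is tight and has length $L$, and insert $\alpha\ge1$ copies of $x$. The conditions on the smaller letters survive exactly when no $x$ is placed immediately before the first copy of a smaller letter, and (W1) for $x$ is then automatic. The permitted gaps are the gaps before the other $L-x$ letters, together with the final gap. Number them $0,\ldots,L-x$ from left to right. The ways to fill these gaps correspond to the $\alpha$-subsets $S_x$ of $\{0,\ldots,L-x+\alpha-1\}$, and the first $x$ lies in gap $\min S_x$.

The gap after the last $x-1$ is permitted, since a letter following $x-1$ in $w^{(x-1)}$ is not an ascent top. The number of this gap is $\max S_{x-1}$. So (W2) says that $\min S_x\le\max S_{x-1}$, i.e., that the sets $S_x$ are the runs of $\Lambda(w)$.

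The bound $\max S_x\le L-x+\alpha-1$ now says that each entry $s_i$ of $\Lambda(w)$ is at most $\asc(s_1\ldots s_i)$. This is equivalent to the definition of an ascent sequence. Indeed, the two bounds agree when $s_i$ is an ascent top, and otherwise both follow by induction from $s_i\le s_{i-1}$.
\end{proof}

\section{The main proof}
It remains to construct $E$. We will rearrange the letters of an area sequence into a tight word, which automatically gives $X=\area$. To control $Y$ we use a version of the insertion method for the major index; compare \cite{HLR}. For any word, $Y$ denotes the sum over its letters of the number of the run containing the letter, as in (\ref{comaj}).

Let $u$ be a word of length $L$ with $\rho$ runs, all of whose letters are at most $m$. For $0\le\ell<L$, we \textit{insert $m$ with label $\ell$} as follows.
\begin{description}
\item[Case 1] If $\ell<\rho$, append $m$ to run $\ell$. This is allowed only if that run does not contain $m$.
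\item[Case 2] If $\ell=\rho-1+s$ with $1\le s\le L-\rho$, place $m$ immediately before the $s$-th ascent top from the right.
\end{description}

\begin{claim}\label{insert}
Let $u$ be a word of length $L$ whose letters are all less than $m$. Let $0\le\ell_0<\ell_1<\cdots<\ell_{r-1}$, with $\ell_j<L+j$ for all $j$. Then $m$ can be inserted with the labels $\ell_0,\ldots,\ell_{r-1}$ in turn. This increases $Y$ by $\sum_j\ell_j$, and the resulting word determines $u$ and the labels.
\end{claim}

\begin{proof}
In Case 1 the new letter lies in run $\ell$ and no other letter changes its run, so $Y$ increases by $\ell$. In Case 2, let the chosen ascent top lie in run $y$. There are $s+(\rho-1-y)$ letters from it to the end of the word. Each of them moves up by one run, and the new letter lies in run $y$, so $Y$ again increases by $\ell$.

After an insertion in Case 2 there are $\rho+1$ runs, and the new $m$ is the $s$-th ascent top from the right. The next label is at least $\rho+s$. So the next insertion is also in Case 2, and it takes place to the left of this $m$. The process therefore consists of some insertions in Case 1, into distinct runs from left to right, followed by some insertions in Case 2, from right to left. In particular, every insertion is allowed.

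To reverse the process, call a copy of $m$ \textit{essential} if deleting it lowers the number of runs. If only Case 1 occurred, no copy is essential, and the last copy inserted is the rightmost one. Otherwise the last copy inserted is essential. The copies to its left came from Case 1 and still have their original neighbors, so it is the leftmost essential copy. In either case we can identify and delete the last copy inserted, and its label is the decrease in $Y$.
\end{proof}

Now fix an area sequence $a$ with largest letter $k$, and let $\alpha_i$ be the number of copies of $i$. The first $i$ precedes every $i+1$. For $1\le j\le\alpha_i-1$, let $c_{i,j}$ be the number of letters $i+1$ to the left of the $(j+1)$-st copy of $i$. Taking $\alpha_{k+1}=0$, we have
\begin{equation}\label{dinvcode}
0\le c_{i,1}\le\cdots\le c_{i,\alpha_i-1}\le\alpha_{i+1},\qquad
\dinv(a)=\sum_i\binom{\alpha_i}{2}+\sum_{i,j}c_{i,j}.
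\end{equation}
The numbers $\alpha_i$ and $c_{i,j}$ determine $a$, because in the subword of letters at most $i+1$, each block of letters $i+1$ immediately follows an $i$.

We convert these numbers into labels in three steps.
\begin{enumerate}
\item Let $M_i=\sum_{h>i}(\alpha_h-1)$ and $\bar c_{i,j}=\min(c_{i,j},M_i)$. Since $M_i\ge\alpha_{i+1}-1$, each difference $c_{i,j}-\bar c_{i,j}$ is $0$ or $1$. For $0\le i<k$, let $e_{i+1}$ be the number of $j$ for which it is $1$.
\item Let $v$ be the word with $\alpha_i-1$ copies of each $i$ in which the $j$-th copy of $i$ has exactly $\bar c_{i,j}$ larger letters to its left. There is exactly one such word, as one sees by placing the letters in decreasing order.
\item For $1\le i\le k$ and $1\le j\le\alpha_i-1$, let $d_{i,j}$ be the number of smaller letters to the right of the $j$-th copy of $i$ from the right in $v$. Put $d_{i,0}=e_i$.
\end{enumerate}
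Define $E(a)$ by starting with the word $0^{\alpha_0}$ and, for $i=1,2,\ldots,k$, inserting $i$ with the labels
\[
d_{i,0},\quad d_{i,1}+1,\quad\ldots,\quad d_{i,\alpha_i-1}+\alpha_i-1.
\]

For example, $a=01210$ has area $4$ and dinv $5$. Here $c_{0,1}=2$ and $c_{1,1}=1$, so $e_1=e_2=1$ and $v=10$. We insert $1$ with the labels $1,2$ and then $2$ with the label $1$:
\[
0|0\ \to\ 0|01\ \to\ 0|01|1\ \to\ 0|012|1.
\]
The result has $X=4$ and $Y=5$.

\begin{claim}\label{welldef}
$E(a)$ is well-defined and is a tight word.
\end{claim}

\begin{proof}
Let $N_i=\sum_{h<i}(\alpha_h-1)$. At least $e_i$ of the numbers $\bar c_{i-1,j}$ equal $M_{i-1}$, so at least $e_i$ letters $i-1$ of $v$ lie to the right of all larger letters. Hence
\begin{equation}\label{bounds}
e_i=d_{i,0}\le d_{i,1}\le\cdots\le d_{i,\alpha_i-1}\le N_i,\qquad e_i\le\alpha_{i-1}-1.
\end{equation}
Before the letters $i$ are inserted, the word has length $N_i+i$. So Claim \ref{insert} applies, and $E(a)$ is defined.

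At that moment the letters $i-1$ lie in $\alpha_{i-1}$ different runs, so the last of them lies in run $\alpha_{i-1}-1$ or later. By (\ref{bounds}), the first insertion of $i$ is in Case 1, and it makes (W2) true for $i$. Further insertions of $i$ keep it true. Condition (W1) holds for $i$ at this stage because $i$ is the largest letter and is never placed first. We must check that the conditions on smaller letters are not destroyed.

Let $p$ be the largest index with $\alpha_p\ge2$, or $0$ if there is none. If $1\le i<p$, then $M_{i-1}\ge(\alpha_i-1)+(\alpha_p-1)\ge\alpha_i$, so $e_i=0$.

Suppose that $1\le i\le p$, and assume inductively that the word begins with $01\ldots(i-1)$. When $j$ copies of $i$ have been inserted, the word has length $N_i+i+j$. Its $i-1$ leftmost ascent tops are in this prefix, and they correspond to the $i-1$ largest labels, namely $N_i+j+1,\ldots,N_i+j+i-1$. The label we use is at most $N_i+j$, so the prefix is never broken. The prefix alone guarantees (W1) and (W2) for all letters less than $i$. If $i<p$, the first label is $0$, so the word now begins with $01\ldots i$ and the induction continues.

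If $i>p$, there is a single insertion, and it is in Case 1. It adds one cell in a new last column and moves no other cell. So the conditions on smaller letters are again preserved.
\end{proof}

\begin{claim}\label{inj}
$E$ is injective, $X(E(a))=\area(a)$, and $Y(E(a))=\dinv(a)$.
\end{claim}

\begin{proof}
The word $E(a)$ is a rearrangement of $a$, so $X(E(a))=\area(a)$. Counting the inversions of $v$ in two ways gives $\sum_{i}\sum_{j\ge1}d_{i,j}=\sum_{i,j}\bar c_{i,j}$. Since $Y(0^{\alpha_0})=\binom{\alpha_0}{2}$, Claim \ref{insert} gives
\[
Y(E(a))=\sum_i\binom{\alpha_i}{2}+\sum_{i,j}\bar c_{i,j}+\sum_ie_i=\sum_i\binom{\alpha_i}{2}+\sum_{i,j}c_{i,j},
\]
which is $\dinv(a)$ by (\ref{dinvcode}).

The word $E(a)$ determines the $\alpha_i$. By Claim \ref{insert} it also determines all the labels, and hence the $e_i$ and the $d_{i,j}$. The $d_{i,j}$ determine $v$, by placing its letters in increasing order, and $v$ determines the $\bar c_{i,j}$. Adding $1$ to the last $e_{i+1}$ of the numbers $\bar c_{i,1},\ldots,\bar c_{i,\alpha_i-1}$ recovers the $c_{i,j}$, and so recovers $a$.
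\end{proof}

This proves Theorem \ref{main}. In particular, $F_n(q,t)-C_n(q,t)$ has non-negative coefficients. It is $0$ for $n\le3$, and it is $q^3t^3$ for $n=4$.

One may prefer the Catalan subfamily to be the area sequences themselves rather than their images under $E$. This requires only a relabeling.

\begin{claim}\label{transfer}
Put $\area(w)=\sum_iw_i$ for every tight word $w$. Then $\dinv$ extends from area sequences to tight words so that an explicit involution exchanges $\area$ and $\dinv$. Their joint distribution is $F_n(q,t)$.
\end{claim}

\begin{proof}
Since $E$ is injective, the arrows $a\to E(a)$ form disjoint cycles and paths in $\mathcal{D}_n$. Close each path to a cycle, and fix all remaining words. This gives a permutation $\varphi$ of $\mathcal{D}_n$ that extends $E$ and only rearranges the letters of each word. Put $\dinv(w)=Y(\varphi(w))$. Then $\area(w)=X(\varphi(w))$, and the required involution is $\varphi^{-1}\circ T\circ\varphi$.
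\end{proof}

The permutation $\varphi$ moves at most $2C_n$ words. On all the others, $\dinv$ is given directly by the formula for $Y$ in (\ref{comaj}).

The same device works for any Fishburn family with a chosen Catalan subfamily: take a bijection to $\mathcal{D}_n$, correct it by closing paths so that it agrees with $E$ on the subfamily, and pull back $X$ and $Y$. Using $\Lambda^{-1}$, we obtain a symmetric extension of $(\dinv,\area)$ to all ascent sequences. Composing $E$ with the inverse of the zeta map gives a symmetric extension of (area, bounce).

\section{Refinements of the symmetry}
\subsection{Run lengths}
Let $\lambda(\pi)$ be the multiset of lengths of the maximal decreasing runs of $\pi$, and $\mu(\pi)$ the multiset of lengths of the maximal increasing runs of $\pi^{-1}$. They have $\asc(\pi)+1$ and $\ides(\pi)+1$ elements, respectively.

\begin{claim}\label{runs}
$\Theta^{-1}\circ T\circ\Theta$ is an involution on Fishburn permutations of $[n]$ that exchanges $\lambda$ and $\mu$. It also exchanges the length of the first decreasing run of $\pi$ with the length of the first increasing run of $\pi^{-1}$.

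The bijection $\Lambda\circ T\circ\Theta$ sends $\pi$ to an ascent sequence $s$ such that $\{i:s_i\ge s_{i+1}\}$ is the descent set of $\pi^{-1}$.
\end{claim}

\begin{proof}
$T$ exchanges the sequence of row sizes with the sequence of column sizes. Now apply Claims \ref{theta} and \ref{lambda}.
\end{proof}

For example, Figure \ref{fig} shows that the involution exchanges $3124$ and $4132$. Here $\lambda(3124)=\mu(4132)=\{2,1,1\}$ and $\mu(3124)=\lambda(4132)=\{2,2\}$.

If we keep only the numbers of runs, the symmetry holds for every fixed number of occurrences of the Fishburn pattern. Let $\occ(\pi)$ be the number of $i$ such that $\pi_i<\pi_{i+1}$ and $\pi_i-1$ lies to the right of $\pi_i$. Thus $\occ(\pi)=|P(\pi)\cap Q(\pi)|-1$.

\begin{claim}
The triples $(\asc,\ides,\occ)$ and $(\ides,\asc,\occ)$ have the same distribution on the set of all permutations of $[n]$.
\end{claim}

\begin{proof}
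Give each cell of a diagram the weight $u$, $v$, $y$ or $z$ according as its label lies in $P$ only, in $Q$ only, in both, or in neither. By Claim \ref{encode}, the total weight of the diagrams with $n$ cells is
\begin{equation}\label{colors}
\sum_\pi (u+y)^{\asc-\occ}\,(v+y)^{\ides-\occ}\,y^{\occ+1}\,(u+v+y+z)^{n-1-\asc-\ides+\occ}.
\end{equation}
Transposition shows that (\ref{colors}) is symmetric in $u$ and $v$. Now set $z=1-u-v-y$, and regard $u+y$, $v+y$ and $y$ as independent variables.
\end{proof}

\subsection{A third statistic}
Dyck paths satisfy $\area+\dinv\le\binom n2$. This bound can fail for $X+Y$, but a symmetric correction restores it. In a rooted diagram, say that a cell other than $(0,0)$ has \textit{type A} if it is lowest in its column, \textit{type B} if it is leftmost in its row, and \textit{type C} otherwise. (The rooted diagrams with no cell of type C are the non-ambiguous trees of Aval, Boussicault, Bouvel and Silimbani \cite{ABBS}.) Let $\kappa(D)$ be the number of pairs consisting of a cell of type A strictly northwest of a cell of type B.

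Transposition preserves $\kappa$. Also $\kappa(E(a))=0$: with $p$ as in the proof of Claim \ref{welldef}, the cells of type A above row $0$ lie in columns $x\ge p$, while the cells of type B lie in columns $x\le p$. So $X-\kappa$ and $Y-\kappa$ are also exchanged by $T$, and they also restrict to area and dinv. They are non-negative, because $X$ and $Y$ each count all the pairs counted by $\kappa$, as the next proof shows.

\begin{claim}
The symmetric polynomial $\sum_{D\in\mathcal{D}_n}q^{Y-\kappa}t^{X-\kappa}$ has total degree $\binom n2$, and its part of that degree is $\prod_{i=1}^{n-1}(q^i+t^i)$.
\end{claim}

\begin{proof}
$X$ counts the pairs consisting of a cell and the lowest cell of an earlier column. $Y$ counts the pairs consisting of a cell and the leftmost cell of an earlier row. Give each unordered pair of cells its contribution to $X+Y-\kappa$ as a weight. A pair not containing $(0,0)$ has weight $0$ or $1$. A pair containing $(0,0)$ has weight $1$ if its other cell is on an axis, and weight $2$ otherwise.

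Match each cell off the axes with the leftmost cell of its row if it has type A, and with the lowest cell of its column otherwise. These pairs are distinct, do not contain $(0,0)$, and have weight $0$. Hence $X+Y-\kappa\le\binom n2$.

Suppose that $X+Y-2\kappa=\binom n2$. Then $\kappa=0$, and the matched pairs are the only pairs of weight $0$. So there is no cell of type C, since it would form a further pair of weight $0$ with the leftmost cell of its row. Likewise, no cell of type B is strictly northwest of a cell of type A. If a cell of type A were strictly northwest of another cell of type A, the leftmost cell of its row would be too; so this cannot happen. By transposition, the same holds for two cells of type B.

The cells therefore form a chain in $\mathbb{N}^2$. Since $D$ is a rooted diagram, they form a path of unit north and east steps from $(0,0)$. Conversely, every such path is tight and has $\kappa=0$, and its $i$-th step from the end contributes $q^i$ or $t^i$.
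\end{proof}

\section{Further Research Directions}
The polynomial $C_n(q,t)$ records the bidegrees of a minimal generating set for the ideal of $\mathbb{C}[x_1,y_1,\ldots,x_n,y_n]$ generated by the alternating polynomials; see \cite{Hag}. A diagram with cells $(a_j,b_j)$ gives an alternating polynomial $\det(x_i^{a_j}y_i^{b_j})$ of bidegree $(X,Y)$. We do not know whether the determinants of the tight diagrams generate this ideal. If they do, this would explain algebraically why $F_n(q,t)-C_n(q,t)$ has non-negative coefficients.

Our statistics have simple formulas on diagrams, but on the older Fishburn families they are defined only through bijections. It would be good to have a direct description on \textbf{(2+2)}-free posets. It would also be good to have a simple variant of $E$ whose image is closed under $T$, since the symmetry of $C_n(q,t)$ would then be a reflection as well.

\section{Appendix}
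Let $\lmin(\pi)$ and $\lmax(\pi)$ be the numbers of left-to-right minima and maxima of $\pi$. We give a short proof of the following theorem of Jin and Schlosser \cite{JS}, which is the permutation form of the conjecture in \cite{FJLYZ}.

\begin{claim}
The quadruples $(\asc,\ides,\lmin,\lmax)$ and $(\ides,\asc,\lmax,\lmin)$ have the same distribution on Fishburn permutations of $[n]$.
\end{claim}

\begin{proof}
Give the cells of types A, B and C the weights $u$, $v$ and $1-u-v$, and give a rooted diagram $D$ the further factor $r^{\lmin\pi(D)}s^{\lmax\pi(D)}$. As in (\ref{colors}), the total weight of the rooted diagrams with $n$ cells is $\sum u^{\asc}v^{\ides}r^{\lmin}s^{\lmax}$, summed over Fishburn permutations.

Here $\lmin\pi(D)$ is the size of column $0$. Also, $\lmax\pi(D)$ is the number of \textit{record} columns, i.e., columns whose top is at least as high as every earlier top. By transposition, it suffices to find an involution on rooted diagrams that preserves the column sizes and the number of rows, and exchanges the number of record columns with the size of row $0$.

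Build $D$ one column at a time. Suppose that $x\ge1$ and that the columns before $x$ meet $m$ rows. Encode column $x$ by the list $(\epsilon_1,g_1),\ldots,(\epsilon_m,g_m)$. Here $\epsilon_i\in\{0,1\}$ says whether it meets the $i$-th of these old rows, and $g_i$ is the number of its cells strictly above that row and below any higher old row. The lists that occur are exactly those that have a non-zero pair and whose first non-zero pair has $\epsilon=1$. The size of column $0$ and these lists determine $D$.

The column meets row $0$ if and only if its first pair is non-zero, and it is a record if and only if its last pair is non-zero. In every list, exchange the number of initial pairs $(0,0)$ with the number of final pairs $(0,0)$. This changes none of the numbers $m$, and it is the required involution.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} A. V. Anisimov and D. E. Knuth, Inhomogeneous sorting, \textit{Internat. J. Comput. Inform. Sci.} 8 (1979), 255--260.
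\bibitem{ABBS} J.-C. Aval, A. Boussicault, M. Bouvel and M. Silimbani, Combinatorics of non-ambiguous trees, \textit{Adv. in Appl. Math.} 56 (2014), 78--108.
\bibitem{BHLY} J. Baek, B.-H. Hwang, J. La and H. Yang, An area--dinv bijection for the $(q,t)$-Catalan polynomial, arXiv:2612.06069.
\bibitem{BCDK} M. Bousquet-M\'elou, A. Claesson, M. Dukes and S. Kitaev, $(2+2)$-free posets, ascent sequences and pattern avoiding permutations, \textit{J. Combin. Theory Ser. A} 117 (2010), 884--909.
\bibitem{CC1} G. Cerbai and A. Claesson, Transport of patterns by Burge transpose, arXiv:2005.07950.
\bibitem{CC2} G. Cerbai and A. Claesson, Fishburn trees, arXiv:2211.07200.
\bibitem{FJLYZ} S. Fu, E. Y. Jin, Z. Lin, S. H. F. Yan and R. D. P. Zhou, A new decomposition of ascent sequences and Euler--Stirling statistics, arXiv:1909.07277.
\bibitem{GG} A. M. Garsia and I. Gessel, Permutation statistics and partitions, \textit{Adv. Math.} 31 (1979), 288--305.
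\bibitem{Hag} J. Haglund, \textit{The $q,t$-Catalan Numbers and the Space of Diagonal Harmonics}, University Lecture Series 41, Amer. Math. Soc., 2008.
\bibitem{HLR} J. Haglund, N. Loehr and J. B. Remmel, Statistics on wreath products, perfect matchings, and signed words, \textit{European J. Combin.} 26 (2005), 835--868.
\bibitem{Haw} G. Hawkes, A combinatorial proof of area and dinv symmetry on Dyck paths, arXiv:2611.40274.
\bibitem{JS} E. Y. Jin and M. J. Schlosser, Proof of a bi-symmetric septuple equidistribution on ascent sequences, arXiv:2010.01435.
\bibitem{Lev} P. Levande, Two new interpretations of the Fishburn numbers and their refined generating functions, arXiv:1006.3013.
\bibitem{Zag} D. Zagier, Vassiliev invariants and a strange identity related to the Dedekind eta-function, \textit{Topology} 40 (2001), 945--960.
\end{thebibliography}
\end{document}
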